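\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
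\newcommand{\fD}{\mathfrak{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[On the periods of theta integrals]{On the periods of theta integrals on Picard modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Picard modular variety, of any dimension, attached to an imaginary quadratic field $K$. Theta series give holomorphic $1$-forms on $X$, and the corresponding quotients of the Albanese variety are known up to isogeny. We prove that, at every sufficiently deep level, the periods of the theta series of a given modulus and index form an explicit lattice over the ring of integers of a ray class field of $K$. This determines the quotients up to isomorphism. In dimension one it completes Hecke's determination of the periods of binary theta series.
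\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\C$ be an imaginary quadratic field with ring of integers $\cO$ and discriminant $-D$. An isotropic Hermitian form of signature $(n+1,1)$ over $K$ gives rise to Picard modular varieties, the compactified quotients of the complex $(n+1)$-ball by congruence subgroups. Theta series produce holomorphic $1$-forms on these varieties, and their integrals define maps to abelian varieties with complex multiplication. These abelian varieties have been identified up to isogeny, which gives the periods up to commensurability. The problem of finding the periods themselves, and with them the abelian varieties up to isomorphism, goes back to Hecke.

When $n=0$, the varieties are modular curves and the forms are the binary theta series of weight two from \cite{Hecke1}. Hecke \cite{Hecke2} showed that their periods lie in a class field of $K$, up to a common factor. Shimura \cite{Shimura1} proved that the abelian varieties are isogenous to powers of $\C/\cO$. Gross \cite{Gross2} described the isogeny class more precisely for the curve $X(p)$, and Gonz\'alez and Lario \cite{GL} studied the elliptic quotients attached to CM newforms. For a newform with rational coefficients, the exact period lattice follows from the recent proof of the conjectures of Manin and Stevens by Chi, Liu and Nie \cite{CLN}.

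When $n\geq 1$, the construction of the forms is due to Kazhdan \cite{Kazhdan} and Shimura \cite{Shimura2}. In this case theta lifts account for the whole Albanese variety. Its isogeny class was found by Murty and Ramakrishnan \cite{MR} for surfaces, and by Liu \cite[Thm.~1.1]{Liu} in all dimensions. These results concern rational cohomology. As far as we know, there is no general result on the period lattices.

In this paper we find the periods exactly, for every $n$, every $K$ and every modulus, without inverting any prime. We show that the periods of a $1$-form can be read off from the modular curves through one cusp. On those curves they are controlled by the formal groups of elliptic curves, and the Galois equivariance of theta series turns this into a local calculation at each prime of $K$.

We now fix the notation. Put $\e(x)=\exp(2\pi ix)$ and $\kappa=2i/\sqrt D\in K$. Let $h(w,w')=\sum_{j=1}^n r_jw_j\overline{w}'_j$ with positive integers $r_j$. On $V=K\times K^n\times K$ consider the skew-Hermitian form
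$$
\langle (a,m,b),(a',m',b')\rangle=a\overline{b}'-b\overline{a}'-\kappa h(m,m').
$$
Up to a scalar, every form as above has this shape. The $\Q$-group $G=\SU(V)$ acts, through the lines spanned by $\xi=(\tau,w,1)$, on the ball
$$
\B=\{(\tau,w)\in\C\times\C^n\mid \im\tau>h(w,w)/\sqrt D\}.
$$
For an $\cO$-stable lattice $\La\subset\C$, let $\N\La$ be its covolume divided by that of $\cO$, and put $H=4h/(\sqrt D\,\N\La)$. A \textit{theta function for} $\La$ is an entire function on $\C^n$ with
$$
\theta(w+\lambda)=\exp\big(\pi H(w,\lambda)+\tfrac{\pi}{2}H(\lambda,\lambda)\big)\theta(w),\qquad \lambda\in\La^n.
$$
These are the sections of the line bundle $\cL=\boxtimes_j\cO_E(2r_j[0])$ on $E^n$, rigidified at the origin, where $E=\C/\La$. We write $\theta_*(w)=\exp(-\frac{\pi}{2}H(w,w))\theta(w)$. For $z\in K\La$, the \textit{theta integral} is
\begin{equation}\label{eqF}
F(\tau,w;\La,z,\theta)=\sum_{\mu\in z+\La}\frac{\theta(\mu w)}{\mu}\,\e\left(\frac{|\mu|^2\tau}{\N\La}\right).
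\end{equation}
If $\mu=0$ occurs, that term means the linear part of the Taylor series of $\theta(w)$. The series converges on $\B$ because $\theta_*$ is bounded. Its differential is a theta series of the kind used by Hecke and Shimura, and is invariant under a congruence subgroup of $G(\Q)$; see Proposition \ref{propMod}.

Let $\ff$ be a non-zero ideal of $\cO$. Let $L$ be the ray class field modulo $\ff$, let $\fD$ be the different of $L/K$, and let $U$ be the group of units congruent to $1$ modulo $\ff$. Choose an elliptic curve $E/L$ with complex multiplication by $\cO$, a point $P\in E(L)$ with annihilator $\ff$, and a non-zero differential $\omega$ over $L$. Let $(\La,z)$ uniformize $(E,\omega,P)$, and let $\Delta(\La)\in L$ be the discriminant. Every pair $(\La,z)$ is homothetic to one obtained in this way.

Let $\Theta$ be the space of $L$-rational sections $\theta$ of $\cL$ with $\theta(\epsilon w)=\epsilon\theta(w)$ for $\epsilon\in U$. On the other eigenspaces of $U$ the series \eqref{eqF} vanishes. For $\theta\in\Theta$ and $w\in(K\La)^n$ the number $\theta_*(w)$ is algebraic. We define an $\cO_L$-lattice in $\Theta$ by
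$$
\cX=\big\{\theta\in\Theta\ \big|\ \Delta(\La)^{1/12}\theta_*(w)\in\fr\ \text{ for all } w\in (K\La)^n\big\},\qquad \fr=\prod_{\fl\mid\ff}\fl^{1/(\N\fl-1)}.
$$
Here $\fl$ runs over prime ideals, and $\fr$ is an ideal of the ring of all algebraic integers. Our main result is the following.

\begin{thm}\label{thmMain}
Let $\G$ be any sufficiently small congruence subgroup of $G(\Q)$. For $\gamma\in\G$ and $\theta\in\Theta$, let $p_\gamma(\theta)=F\circ\gamma-F$ be the period of $F=F(\,\cdot\,;\La,z,\theta)$. Then $p_\gamma(\theta)\in L$, and the set of maps $p_\gamma$, $\gamma\in\G$, is exactly
$$
\cP:=\Hom_{\cO_L}\big(\cX,\ \#U\cdot\ff\,\fD^{-1}\big).
$$
For $\sigma\in\Gal(L/K)$, the integral attached to $(E^\sigma,\omega^\sigma,P^\sigma,\theta^\sigma)$ has period $p_\gamma(\theta)^\sigma$.
\end{thm}

Thus the quotient of the Albanese variety cut out by these integrals is isomorphic to $\cP\otimes_\cO(\C/\cO)$; see Corollary \ref{corAlb}. For most $\ff$, the curve $E$ extends to an elliptic curve $\cE$ over $\cO_L$, and $\cP$ is simply the module of linear maps from $H^0(\cE^n,\cL)$ to the N\'eron differentials of $E$; see Corollary \ref{corGen}. In Hecke's case $n=0$, $K=\Q(\sqrt{-p})$, $\ff=(\sqrt{-p})$, we obtain $\cP=(1-\zeta_p)^{(p+1)/4}\cO_L$; see Corollary \ref{corHecke}.

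The theorem treats one modulus $\ff$ and one index $h$ at a time. Theorem \ref{thmCrit} gives a criterion that also applies to combinations of integrals from different families, but we do not obtain a closed formula for their joint period lattice. The method needs a cusp, so it does not apply to compact ball quotients.

\begin{rem}
The use of the unbounded denominators theorem \cite{CDT} to lift a modular parametrization through an isogeny is the method of \cite{CLN}, which adapts an argument of Yin. We use it in Proposition \ref{propCurve}. Proposition \ref{propLef} is an analogue, for torsion coefficients, of Oda's theorem \cite{Oda} on restricting $1$-forms to curves. Its proof uses commuting lifts of local groups, as in \cite{PR3}.
\end{rem}

\section{Formal groups}\label{sFG}

Fix a place $v$ of $\Qb$ above a prime $\fl$ of $K$, of residue characteristic $\ell$, and put $q=\N\fl$. In this section $|\cdot|$ and integrality refer to $v$. We write $|\fl|$ for the absolute value of a uniformizer, and put $\rho=\rho_\fl=|\fl|^{1/(q-1)}$.

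A lattice $\La\subset\C$ is \textit{good at $v$} if it is the period lattice of a Weierstrass equation over $\Qb$ with integral coefficients and unit discriminant. In that case $\exp_\La$ denotes the Taylor series of the formal parameter $T=-x/y$, and $\log_\La$ its inverse. Whether a series $\exp_\La(g)$ is integral does not depend on the equation. A lattice with complex multiplication is good at $v$ if and only if $\Delta(\La)$ is algebraic and a unit at $v$. So some multiple of it is good at every finite place. If $\La$ is $\cO$-stable and good at $v$, and $\fa$ is a fractional ideal prime to $\fl$, then $\fa\La$ is good at $v$, and the identity of $\C$ induces an isomorphism of the two formal groups.

We recall the congruence relation of complex multiplication; see \cite[II.1.4, II.1.5, II.1.10]{deShalit}.

\begin{prop}\label{propCM}
Let $\La$ be $\cO$-stable, and let $z\in K\La$ define a point $P$ of $E=\C/\La$ whose annihilator is prime to $\fl$. After multiplying $\La$ and $z$ by a constant, there is a finite abelian extension $M/K$, unramified at $\fl$, with the following properties. Let $W\subset M$ be the valuation ring of $v$, and let $\sigma$ be the Frobenius element of $\fl$.
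\begin{itemize}
\item[(i)] $\La$ is the period lattice of a Weierstrass equation $\cE$ over $W$ with unit discriminant, and $P\in E(M)$.
\item[(ii)] There is an isogeny $\lambda:\cE\to\cE^\sigma$ with kernel $\cE[\fl]$ which reduces to the $q$-Frobenius and maps $P$ to $P^\sigma$. On formal groups $\lambda(T)=\varpi T+\cdots$, where $\varpi$ is a uniformizer of $W$.
\end{itemize}
\end{prop}

We keep this notation in the rest of the section. Let $\lambda_k=\lambda^{\sigma^{k-1}}\circ\cdots\circ\lambda$, and let $\varpi_k$ be its linear coefficient. Since $\lambda(T)\equiv T^q$ modulo $\varpi$, the non-zero points of $E[\fl]$ lie in the formal group and have $|T|=\rho$. All other non-zero torsion points of the formal group have $|T|>\rho$.

\begin{lem}\label{lemRad}
If $0<|c|\leq\rho$, then $\log_\La(cX)/c$ and $\exp_\La(cX)/c$ are integral.
\end{lem}
\begin{proof}
The series $\lambda(cX)/\varpi c$ is integral, since $|c|^{q-1}\leq|\varpi|$. By induction, $\lambda_k(cX)=\varpi_kcS_k$ with $S_k$ integral. Now
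$$
\log_\La(cX)/c=\log_\La^{\sigma^k}(\varpi_kcS_k)/\varpi_kc.
$$
The $m$-th coefficient of the logarithm lies in $m^{-1}W$, so the right side is integral for large $k$. Its linear coefficient is $1$, so its inverse is integral too.
\end{proof}

The next lemma is a case of the functional equation lemma of Honda and Hazewinkel \cite[\S2.2]{Haz}.

\begin{lem}\label{lemFE}
Let $B$ be a finite flat $W$-algebra with a $\sigma$-semilinear ring endomorphism $\Fr$ that lifts the $q$-th power map of $B/\varpi B$. For $b\in B$, let $g=\sum_{k\geq0}\Fr^k(b)X^{q^k}/\varpi_k$. Then $\exp_\La(g)\in B[[X]]$.
\end{lem}
\begin{proof}
Put $\delta f=f(X)-\varpi^{-1}f^{\Fr}(X^q)$, so that $\delta g=bX$. Let $S\in XB[[X]]$. Then
$$
\varpi\,\delta(\log_\La S)=\log_\La^\sigma(\lambda(S))-\log^\sigma_\La(S^{\Fr}(X^q)).
$$
The two arguments are congruent modulo $\varpi$, so their difference in the formal group is divisible by $\varpi$. Lemma \ref{lemRad} with $c=\varpi$ shows that $\delta(\log_\La S)\in B[[X]]$.

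Now let $S$ be the sum of the terms of $\exp_\La(g)$ of degree less than $m$, and assume by induction that $S\in B[X]$. If $c_m$ is the next coefficient, then $g-\log_\La S=c_mX^m+\cdots$. Hence $c_m$ is the $m$-th coefficient of $\delta(g-\log_\La S)$, and it lies in $B$.
\end{proof}

In the converse direction we must allow non-maximal orders, because we do not know in advance that the periods form an $\cO$-module.

\begin{lem}\label{lemConv}
Let $\La$ be $\cO$-stable and good at $v$. Let $\La'$ be either $\La$ itself, or a lattice that contains $\La$ with prime index and is not $\cO$-stable. Choose $\alpha$ so that $\alpha\La'$ is good at $v$. Let $g=\sum_{m\geq1}c_mt^m\in\Qb[[t]]$, and assume that $\exp_{\alpha\La'}(\alpha g)$ is integral. Then:
\begin{itemize}
\item[(i)] $|c_1|<|\fl|^{-1}$.
\item[(ii)] If $|c_m|\leq|c_1|$ for all $m$, then $|c_1|\leq\rho$.
\end{itemize}
\end{lem}
\begin{proof}
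Let $\psi(T)=\alpha T+\cdots$ be the map of formal groups induced by the isogeny $\C/\La\to\C/\alpha\La'$. Its kernel $I$ has order $1$ or $\ell$. By the assumption on $\La'$, it does not contain $E[\fl]$. By Weierstrass preparation, $\psi$ is a unit times $\prod_{Q\in I}(T-T(Q))$. Hence
$$
|\alpha|=\prod_{0\neq Q\in I}|T(Q)|\geq\rho^{\ell-1}\geq|\fl|.
$$
Equality throughout would force $I=E[\fl]$, so $|\alpha|>|\fl|$. Since $|\alpha c_1|\leq1$, we get (i).

For (ii), take $Q_0\in E[\fl]$ outside $I$. Then $y=\psi(T(Q_0))$ is the parameter of a non-zero torsion point, and the factorization of $\psi$ gives $|y|\leq\rho|\alpha|$. Suppose $|c_1|>\rho$. The series $g/c_1$ is integral and has an integral inverse under composition, so $Y(X)=\exp_{\alpha\La'}(\alpha c_1X)$ is integral. As $|y|<|\alpha c_1|$, the Newton polygon shows that $Y(x)=y$ for some $x$ with $|x|<1$. Then $\alpha c_1x=\log_{\alpha\La'}(y)=0$, and so $y=0$, a contradiction.
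\end{proof}

\section{Modular curves}

We use three known theorems.
\begin{itemize}
\item[(B)] A subspace of the Lie algebra of an abelian variety over a number field is tangent to an abelian subvariety if its reduction at almost every prime is closed under $p$-th powers, where $p$ is the residue characteristic \cite[Thm.~2.3]{Bost}.
\item[(U)] A modular form on a finite index subgroup of $\SL_2(\Z)$, holomorphic on the upper half plane and meromorphic at the cusps, is a congruence form if its Fourier coefficients at $\infty$ are integers of a number field. This is \cite[Thm.~1.0.1]{CDT}, with the extension to number fields stated after it.
\item[(W)] If $N\mid N'$, then $\G(N)$ is generated by $\G(N')$ and unipotent elements \cite{Wohl}.
\end{itemize}

\begin{prop}\label{propCurve}
Let $\La$ be a lattice that is good at every finite place. Let $t=\e(\tau/N)$, and let $g=\sum_{m\geq1}c_mt^m$ have coefficients in a number field. Assume that $dg$ is a holomorphic differential on $X(N)$. Then the periods of $g$ on $\G(N)$ lie in $\La$ if and only if $\exp_\La(g)$ is integral at every finite place.
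\end{prop}
\begin{proof}
Choose a number field $k$, containing $\zeta_N$ and the $c_m$, such that $\La$ is the period lattice of an equation $\cE$ over $\cO_k$ with unit discriminant. Let $\omega$ be its differential and $E$ its generic fibre.

Suppose the periods lie in $\La$. Then $g$ defines a morphism $X(N)\to E$, which we may assume non-constant. The pullbacks of $x$ and $y$ are modular functions of level $N$ with coefficients in $k$, so they lie in the fraction field of $\cO_k[[t]]$. A rational section of an abelian scheme over a regular base is defined everywhere \cite[Cor.~8.4/6]{NM}. We thus get a point of $\cE(\cO_k[[t]])$. It vanishes at $t=0$, so it lies in the formal group, and its parameter $\exp_\La(g)$ is integral.

Conversely, suppose $S=\exp_\La(g)$ is integral. Let $J$ be the Jacobian of $X(N)$, and view $\eta=dg-\omega$ as an invariant form on $J\times E$. Reduce modulo a prime of $k$, outside a finite set. The Cartier operator sends $\omega$ to $a\omega$ for some scalar $a$. It commutes with pullback and $dg=S^*\omega$, so it sends $\eta$ to $a\eta$. The Cartier operator is dual to the $p$-th power map, so $\ker\eta$ is closed under $p$-th powers. By (B), $\eta$ comes from an elliptic quotient of $J\times E$. Hence the periods of $g$ lie in $\Q\La$.

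It follows that $g$ modulo $\La$ is invariant under a subgroup of finite index in $\G(N)$. The pullbacks of $-x/y$ and $-1/y$ are modular functions on this subgroup, with expansions in $\cO_k[[t]]$. They are algebraic over $k(j)$. So they become holomorphic on the upper half plane after multiplication by a non-zero element of $\cO_k[j]$. By (U), they are invariant under some $\G(N')$. Thus the periods of $g$ on $\G(N')$ lie in $\La$. Unipotent elements have period zero, and (W) finishes the proof.
\end{proof}

\section{Congruence kernel}

For $u\in K^n$, the vectors $e_\infty=(1,0,0)$ and $e_u=(\kappa h(u,u)/2,u,1)$ are isotropic, and $\langle e_\infty,e_u\rangle=1$. Let $G_u\cong\SL_2$ be the special unitary group of the plane they span, viewed as a subgroup of $G$. The map
$$
\iota_u(\tau)=(\tau+\kappa h(u,u)/2,\ u)
$$
embeds the upper half plane in $\B$, equivariantly for $G_u$. Every isotropic line of $V$ lies in one of these planes.

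\begin{prop}\label{propLef}
Let $\chi$ be a homomorphism from a congruence subgroup $\G\subset G(\Q)$ to an abelian group $B$. Assume that for each $u\in K^n$ it vanishes on a congruence subgroup of $G_u(\Q)$. Then it vanishes on a congruence subgroup of $G(\Q)$.
\end{prop}

For $n=0$ there is nothing to prove, so let $n\geq1$. Let $\widehat G$ be the completion of $G(\Q)$ with respect to all arithmetic subgroups. By strong approximation there is an exact sequence
$$
1\to C\to\widehat G\to G(\A_f)\to1,
$$
where $C$ is profinite. For an isotropic line $c\subset V$, let $Z_c\cong\mathbb{G}_a$ be the group of unitary transvections along $c$. We write $Z_\infty$ when $c=Ke_\infty$. The closure of $Z_c(\Q)$ in $\widehat G$ maps isomorphically onto $Z_c(\A_f)$, and we identify the two. We need the following facts.
\begin{itemize}
\item[(a)] $G(\Q)$ is perfect and is generated by the groups $Z_c(\Q)$ \cite[Ch.~II]{Dieu}.
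\item[(b)] The only open non-compact subgroup of $G(\Q_p)$ is $G(\Q_p)$ \cite{Prasad}.
\item[(c)] For every prime $p$, all $\{\infty,p\}$-arithmetic subgroups of $G(\Q)$ are congruence subgroups. Indeed, their congruence kernel is central \cite{Rag}, and the metaplectic kernel is trivial \cite{PR1}.
\item[(d)] No non-trivial continuous character of $C$ is invariant under $\widehat G$. By (a), such characters form the metaplectic kernel for $\{\infty\}$. It is trivial because $G(\mathbb{R})$ is not simply connected; see \cite{PR1} and \cite[\S3.4 and Thm.~3]{PR2}.
\end{itemize}

Assume for the moment that $B$ is finite. Let $\cN$ be the group of continuous homomorphisms $\psi:C\to B$ whose stabilizer is open for the action $\psi^g(k)=\psi(gkg^{-1})$ of $\widehat G$. This action factors through $G(\A_f)$. Let $\A_f^p$ denote the finite adeles away from $p$.

\begin{lem}\label{lemInv}
If $\psi\in\cN$ is fixed by $G(\A_f^p)$ for some prime $p$, then $\psi=0$.
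\end{lem}
\begin{proof}
Let $G'$ and $C'$ be the quotients of $\widehat G$ and $C$ by $\bigcap_g\ker\psi^g$. Then $C'$ is abelian of finite exponent, and $G(\A_f^p)$ acts trivially on it. Let $N_p$ and $N^p$ be the closed subgroups of $G'$ generated by all $Z_c(\Q_p)$ and by all $Z_c(\A_f^p)$, respectively. They are normalized by $G(\Q)$, hence normal. By (a), together they generate a dense subgroup, and $N^p$ maps onto $G(\A_f^p)$.

Since $N^p$ centralizes $C'$, for $a\in N_p$ the map $g\mapsto[a,g]$ is a continuous homomorphism $N^p\to C'$. It kills the divisible groups $Z_c(\A_f^p)$. So $N_p$ and $N^p$ commute.

The group $G'/N^p$ is an extension of $G(\Q_p)$ by a profinite group. Take a prime $p'\neq p$ and an $\{\infty,p'\}$-arithmetic subgroup $\G'\supset\G$. Its image in $G'/N^p$ has profinite closure, so by (c) the map $\G'\to G'/N^p$ is continuous for the congruence topology. Every element of $C$ is a limit of elements of $\G$ that tend to $1$ in $G(\A_f)$. Therefore $C'\subset N^p$. It follows that $C'$ commutes with $N_p$ as well, so it is central in $G'$. By (d), $C'$ is trivial.
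\end{proof}

\begin{proof}[Proof of Proposition \ref{propLef}]
First let $B$ be finite. Extend $\chi$ continuously to the closure of $\G$ in $\widehat G$. Its restriction to $C$, still denoted $\chi$, lies in $\cN$. We must show that this restriction is zero.

Let $p\neq p'$ be primes, $a\in Z_\infty(\Q_p)$ and $b\in Z_c(\Q_{p'})$. Both elements lie in the closure of some $G_u(\Q)$. So $[a,b]\in C$ is a limit of elements of $G_u(\Q)$ that tend to $1$ in $G(\A_f)$, and the hypothesis gives $\chi([a,b])=0$. Since $c$ is arbitrary,
$$
\chi([a,gbg^{-1}])=0
$$
for all $g\in G(\Q)$, and by continuity for all $g\in\widehat G$. Take $g=k\in C$ and put $k'=[k,b]\in C$. Then
$$
[a,kbk^{-1}]=(ak'a^{-1})\,[a,b]\,k'^{-1}.
$$
Hence $\chi^a-\chi$ kills every $[k,b]$, which means that it is fixed by $b$. By (a), the groups $Z_c(\Q_{p'})$ with $p'\neq p$ generate a dense subgroup of $G(\A_f^p)$. Lemma \ref{lemInv} now gives $\chi^a=\chi$.

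So the stabilizer of $\chi$ in $G(\Q_p)$ is open and contains $Z_\infty(\Q_p)$. By (b), it is all of $G(\Q_p)$. This holds for every $p$, and Lemma \ref{lemInv} gives $\chi=0$.

For general $B$, the group $\chi(\G)$ is finitely generated. By what we proved, each of its finite quotients is a continuous quotient of the closure of $\G$ in $G(\A_f)$. That closure has finite topological abelianization, because $G$ is semisimple and simply connected. So $\chi(\G)$ is finite, and the first case applies.
\end{proof}

By an \textit{abelian integral} we mean a holomorphic function $F$ on $\B$ whose differential is invariant under a congruence subgroup $\G$; for $n=0$ we also require $dF$ to be cuspidal. Transvections in $\G$ have period zero. For $n\geq1$ this is because some power of a transvection is a commutator in $\G$. By Koecher's principle, $dF$ then extends holomorphically to the toroidal compactification $X_\G$ of $\G\backslash\B$ when $\G$ is neat. In particular, $F\circ\iota_u$ is the integral of a cusp form. Let $F_u$ denote $F\circ\iota_u$ minus its constant term.

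\begin{thm}\label{thmCrit}
Let $F$ be an abelian integral such that each $F_u$ has coefficients in a number field. Let $\La$ be good at every finite place. The periods of $F$ on some congruence subgroup lie in $\La$ if and only if $\exp_\La(F_u)$ is integral at every finite place, for all $u\in K^n$.
\end{thm}
\begin{proof}
Apply Proposition \ref{propLef} to the period homomorphism $\G\to\C/\La$, and Proposition \ref{propCurve} to each $F_u$.
\end{proof}

\section{Theta functions}

We first recall Mumford's algebraic interpretation of $\theta_*$ (cf.\ \cite{Mumford}), in a form that is valid over any base.

\begin{lem}\label{lemAlg}
Let $\cE$ be an elliptic curve over a ring, $s\in H^0(\cE^n,\cL)$ and $m\geq1$. There is a regular function $s_m$ on the group scheme $\cE[m^2]^n$, linear in $s$ and compatible with isomorphisms and base change, with two properties. It vanishes at a geometric point $x$ if and only if $s$ vanishes at $mx$. If $\cE=\C/\La$ and $s$ corresponds to $\theta$, then $s_m(x)=\theta_*(mx)$ for $x\in m^{-2}\La^n$.
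\end{lem}
\begin{proof}
Let $\cM=\boxtimes_j\cO_\cE(r_j[0])$, rigidified at the origin. Let $\mathcal{B}$ be the line bundle on $\cE^n\times\cE^n$ with fibres $\cM_{x+y}\otimes\cM_x^{-1}\otimes\cM_y^{-1}$. It is trivialized along $x=0$, and its restriction to the diagonal is $\cL$. By the theorem of the cube, there is a unique rigidified isomorphism $[m]^*\cL\cong([m^2],1)^*\mathcal{B}$. This trivializes $[m]^*\cL$ on $\cE[m^2]^n$, and we let $s_m$ be the restriction of $[m]^*s$.

Over $\C$, the factor of automorphy of $\mathcal{B}$ at $(x,y)$ for the period $(\lambda,\lambda')$ is
$$
\exp\tfrac\pi2\big(H(x,\lambda')+H(y,\lambda)+H(\lambda,\lambda')\big).
$$
So the fibres at $(0,x)$ and $(m^2x,x)$ are identified by the factor $\exp\frac\pi2H(mx,mx)$. This gives the last formula.
\end{proof}

Let $\La$ be an $\cO$-stable period lattice of a curve and differential over $\Qb$, and let $\theta$ be a section defined over $\Qb$. By the lemma, the values of $\theta_*$ on $(K\La)^n$ are algebraic, and $\theta_*$ is periodic on each $m^{-1}\La^n$. For a finite place $v$ of $\Qb$, put
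$$
\|\theta\|_v=\max_{w\in(K\La)^n}|\theta_*(w)|_v.
$$
The maximum exists, and the unit ball of this norm is $H^0(\cE^n,\cL)$ for a model $\cE$ with good reduction at $v$. Indeed, an integral section has integral values. If its reduction is non-zero, then it is non-zero at the reduction of some torsion point, so some value is a unit. In particular, $\cX$ is an $\cO_L$-lattice in $\Theta$.

Substituting $\iota_u$ in \eqref{eqF} gives
\begin{equation}\label{eqRes}
F_u(\tau)=\sum_{0\neq\mu\in z+\La}\frac{\theta_*(\mu u)}{\mu}\,\e\left(\frac{|\mu|^2\tau}{\N\La}\right).
\end{equation}
Since $\theta_*(\mu u)$ is periodic in $\mu$, the derivative of $F_u$ is a cusp form of weight two on a congruence subgroup \cite{Hecke1}. The next statement is essentially Shimura's construction \cite{Shimura2}. We verify it in our coordinates.

\begin{prop}\label{propMod}
The series \eqref{eqF} is an abelian integral.
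\end{prop}
\begin{proof}
After a homothety we may assume $\La\subset K$. Put $\nu=1/\N\La$. The function $\theta(w)\,\e(\nu\kappa\sum r_jw_j^2/2)$ is periodic under $(\La\cap\Q)^n$. Its Fourier expansion gives
$$
\theta(w)=\sum_y c(y)\,\e\Big(\nu\kappa\sum_j r_j\big(y_jw_j-w_j^2/2-y_j^2/4\big)\Big),
$$
where $y$ runs over a lattice in $(\kappa\Q)^n$. The functional equation of $\theta$ gives $c(y+2\lambda)=c(y)$ for purely imaginary $\lambda\in\La^n$.

Regard $V$ as a $\Q$-space with the symplectic form $S=\nu\Tr\langle\,,\rangle$. It is the sum of the Lagrangians $Y=K\times\Q^n\times0$ and $X=0\times(\kappa\Q)^n\times K$. Put $V_\C=V\otimes_K\C$, and identify $V\otimes_\Q\C$ with $V_\C\oplus V_\C^*$ by $x\mapsto(x,\langle\,\cdot\,,x\rangle)$. To a point $\xi$ of $\B$ attach the Lagrangian $\cF_\xi=\C\xi\oplus\xi^\perp$, where $\xi^\perp\subset V_\C^*$ is the annihilator. This assignment is $G$-equivariant.

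For $x=(0,y/2,\mu)\in X$, the vector of $\cF_\xi$ congruent to $x$ modulo $Y\otimes\C$ is $\tilde x=(\mu\xi,l_x)$, where
\begin{equation}\label{eqlx}
l_x(a,m,0)=\overline\mu a+\kappa\sum_j r_j(y_j-\mu w_j)m_j,\qquad l_x(\xi)=0.
\end{equation}
Hence the quadratic form attached to $\cF_\xi$ is
$$
Q(x)=\tfrac12S(\tilde x,x)=\nu|\mu|^2\tau+\nu\kappa\sum_jr_j\big(y_j\mu w_j-\mu^2w_j^2/2-y_j^2/4\big).
$$
Its imaginary part is positive definite, so $Q(x)=\frac12\,{}^txZx$ for a point $Z$ of the Siegel space of degree $n+2$. Moreover, $dQ(x)=\nu\mu\, l_x(d\xi)$. Put $f(x)=c(y)$ if $\mu\in z+\La$, and $f(x)=0$ otherwise. Extending $x\mapsto l_x$ linearly to $X\otimes\C$, we obtain
$$
dF=2\pi i\nu\, l_{\vartheta}(d\xi),\qquad \vartheta(Z)=\sum_{x\in X}f(x)\,\e(Q(x))\,x\in X\otimes\C.
$$

The vector $\vartheta$ is a combination of gradients at the origin of Riemann theta functions with rational characteristics. By the transformation formula \cite[Ch.~V]{Igusa}, on a congruence subgroup of the symplectic group we have $\vartheta(\gamma Z)=j\cdot J\vartheta(Z)$. Here $J$ is the matrix of $\gamma:\cF_\xi\to\gamma\cF_\xi$ in the coordinates $X\otimes\C$, and $j$ is a square root of $\det J$ that does not depend on $f$.

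Let $\gamma\in G(\Q)$ lie in this subgroup, and write $\gamma\xi=\beta\xi'$, where $\xi'$ has last coordinate $1$. Use the frame of $\cF_\xi$ given by $\xi$ and by restricting linear forms to the hyperplane $b=0$. By \eqref{eqlx}, it differs from the frame given by $X$ by a matrix of constant determinant. In this frame $\gamma$ acts on $\C\xi$ by $\beta$. It acts on $\xi^\perp=(V_\C/\C\xi)^*$ with determinant $\beta$, because $\det\gamma=1$. So $j=\pm\beta$, and
$$
\gamma^*dF=(j/\beta)\,dF=\pm dF.
$$

It remains to remove the sign. Fix $u$. Choose $\theta'$ with $\theta'(0)\neq0$ and a non-zero $z'\in K$ close to $0$, and let $F'$ be the corresponding series. The first term of \eqref{eqRes} shows that $F'_u\neq0$. On a congruence subgroup, $dF'$ transforms with the same sign as $dF$. But $dF'_u$ is invariant under a congruence subgroup of $G_u(\Q)$, so the sign is trivial on such a subgroup. If $dF\neq0$, the sign is a character, and Proposition \ref{propLef} applies.
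\end{proof}

\section{Periods}

We return to the notation of Theorem \ref{thmMain}. A \textit{pair} $(\La',z')$ will mean an $\cO$-stable lattice with a point $z'\in K\La'$ whose class modulo $\La'$ has annihilator $\ff$. For $\sigma\in\Gal(L/K)$, let $(\La_\sigma,z_\sigma)$ uniformize $(E^\sigma,\omega^\sigma,P^\sigma)$. By the main theorem of complex multiplication, for each pair there are a unique $\sigma$ and a constant $c$, unique up to $U$, with $\La'=c\La_\sigma$ and $z'\equiv cz_\sigma$ modulo $\La'$. Given $\theta\in\Theta$, we define a theta function for $\La'$ by
$$
\phi(\La',z')(w)=c\,\theta^\sigma(w/c).
$$
This does not depend on $c$, by the definition of $\Theta$. We have $\phi(a\La',az')(aw)=a\,\phi(\La',z')(w)$ for $a\in\C^\times$. On pairs that uniformize data over $\Qb$, the rule $\phi$ commutes with $\Gal(\Qb/K)$.

Normalize the absolute values above a prime $\fl$ so that they agree on $K$, and put
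$$
m_\fl(\theta)=\max_{v\mid\fl}\ |\Delta(\La)|_v^{1/12}\|\theta\|_v.
$$
Then $\cX$ is defined by the conditions $m_\fl\leq\rho_\fl$ for $\fl\mid\ff$, and $m_\fl\leq1$ for $\fl\nmid\ff$. If $\La'$ is good at $v\mid\fl$, then $|c|_v^{12}=|\Delta(\La)^\sigma|_v$, and therefore
\begin{equation}\label{eqBound}
\|\phi(\La',z')\|_v\leq m_\fl(\theta).
\end{equation}
If $\La'$ is good everywhere, then equality holds for some $v\mid\fl$.

Consider the abelian integral
$$
\Phi_\theta=\frac1{\#U}\sum_{\sigma\in\Gal(L/K)}F(\,\cdot\,;\La_\sigma,z_\sigma,\theta^\sigma).
$$
It is $K$-linear in $\theta$. For $\mu\neq0$ we have $\theta^\sigma(\mu w)/\mu=\phi(\mu^{-1}\La_\sigma,1)(w)$. The lattices $\mu^{-1}\La_\sigma$ are the lattices $\ff\fb^{-1}$ with $\fb$ an integral ideal prime to $\ff$, and each occurs $\#U$ times. Fix $\Omega$ such that $\Omega\ff$ is good everywhere, and put $t=\e(\tau/\N\ff)$. Then \eqref{eqRes} becomes
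\begin{equation}\label{eqgu}
g_u:=\Omega\,(\Phi_\theta)_u=\sum_{(\fb,\ff)=1}\phi(\Omega\ff\fb^{-1},\Omega)_*(\Omega u)\ t^{\N\fb}.
\end{equation}
The coefficients of $g_u$ lie in a number field. Indeed, $\theta^\sigma_*(\mu u)$ takes finitely many values, and the numbers $\Omega/\mu$ lie in finitely many $K$-lines of $\Qb$.

\begin{prop}\label{propUp}
If $\theta\in\cX$, then the periods of $\Phi_\theta$ on some congruence subgroup lie in $\ff$.
\end{prop}
\begin{proof}
By Theorem \ref{thmCrit}, we must show that $\exp_{\Omega\ff}(g_u)$ is integral at $v$, for every $u$ and every $v$. Let $\fl$ be the prime below $v$.

Assume $\fl\mid\ff$. Then all lattices in \eqref{eqgu} are good at $v$. By \eqref{eqBound}, the coefficients of $g_u$ have absolute value at most $\rho_\fl$, and Lemma \ref{lemRad} applies.

Assume $\fl\nmid\ff$. Write $\fb=\fc\fl^k$ with $\fc$ prime to $\fl$. Then $g_u=\sum_\fc g_\fc(t^{\N\fc})$, where
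$$
g_\fc(X)=\sum_{k\geq0}\phi(\fl^{-k}\La',z')_*(z'u)\,X^{q^k},\qquad (\La',z')=(\Omega\ff\fc^{-1},\Omega).
$$
The lattices $\La'$ and $\Omega\ff$ have the same formal group at $v$, and the exponential takes sums to sums in that group. So it suffices to show that $\exp_{\La'}(g_\fc)$ is integral. Multiplying $(\La',z')$ by a unit at $v$ multiplies $g_\fc$ by the same unit. We may therefore assume that $(\La',z')$ is as in Proposition \ref{propCM}, and we use the notation of Section \ref{sFG}. In particular, $\sigma$ now denotes Frobenius.

The section $s=\phi(\La',z')$ is defined over $M$, by Galois equivariance. By \eqref{eqBound}, it lies in $H^0(\cE^n,\cL)$. The conjugate under $\sigma^k$ of the curve, its differential and its point is uniformized by $(\varpi_k\fl^{-k}\La',\varpi_kz')$, and $\lambda_k$ is multiplication by $\varpi_k$. Hence $\phi(\varpi_k\fl^{-k}\La',\varpi_kz')=s^{\sigma^k}$. Choose $m$ with $mz'u\in(\La')^n$, and let $x\in\cE[m^2]^n$ be the class of $z'u/m$. Lemma \ref{lemAlg} gives
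$$
\varpi_k\,\phi(\fl^{-k}\La',z')_*(z'u)=(s_m)^{\sigma^k}(\lambda_kx).
$$

Let $B$ be the coordinate ring of the finite flat $W$-scheme $\cE[m^2]^n$. The endomorphism $\Fr(b)=b^\sigma\circ\lambda$ of $B$ lifts the $q$-th power map, since $\lambda$ lifts Frobenius. The last formula says that $g_\fc$ is the value at $x$ of $\sum_k\Fr^k(s_m)X^{q^k}/\varpi_k$. Elements of $B$ take integral values at $x$, so Lemma \ref{lemFE} completes the proof.
\end{proof}

\begin{prop}\label{propLow}
Let $\fa$ be a fractional ideal. Let $\La'\subset K$ be either $\fa\ff$, or a lattice that contains $\fa\ff$ with prime index and is not $\cO$-stable. If $\theta\in\Theta$ and the periods of $\Phi_\theta$ on some congruence subgroup lie in $\La'$, then $\theta\in\fa\cX$.
\end{prop}
\begin{proof}
We may assume $\theta\neq0$, and we check the claim at each prime $\fl$. Multiplying $\theta$, $\fa$ and $\La'$ by an element of $K^\times$, we may assume that $\fa$ is prime to $\fl$. The coefficient of $t$ in $g_u$ is $c_1=\phi(\Omega\ff,\Omega)_*(\Omega u)$. By the case of equality in \eqref{eqBound}, we can choose $v\mid\fl$ and then $u$ so that $|c_1|_v=m_\fl(\theta)$.

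Choose $\alpha$ such that $\alpha\Omega\La'$ is good everywhere. By Proposition \ref{propCurve}, the series $\exp_{\alpha\Omega\La'}(\alpha g_u)$ is integral. We apply Lemma \ref{lemConv} to the lattices $\Omega\fa\ff\subset\Omega\La'$.

If $\fl\mid\ff$, then by \eqref{eqBound} no coefficient of $g_u$ is larger than $c_1$ at $v$. Part (ii) of the lemma gives $m_\fl(\theta)\leq\rho_\fl$.

If $\fl\nmid\ff$, then part (i) gives $m_\fl(\theta)<|\fl|^{-1}$. As in the previous proof, $m_\fl(\theta)=\|\phi(\Omega\ff,\Omega)\|_v$ is the norm of an $M$-rational section on a curve with good reduction over $W$. Since $M/K$ is unramified at $\fl$, it is an integral power of $|\fl|$. Hence $m_\fl(\theta)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The group $\cX$ is finitely generated. By Propositions \ref{propMod} and \ref{propUp}, there is a congruence subgroup $\G_0$ that fixes the differentials of all $F(\,\cdot\,;\La_\sigma,z_\sigma,\theta^\sigma)$, and on which every $\Phi_\theta$ with $\theta\in\cX$ has periods in $\ff$. Let $\G\subset\G_0$ be a congruence subgroup. The periods of the $\Phi_\theta$ define a homomorphism
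$$
\G\to\mathcal{Y}:=\Hom_\cO(\cX,\ff).
$$

Suppose it is not surjective. Then there are a prime $\ell$ and a surjection $\mathcal{Y}\to\Z$ that takes the image of $\G$ into $\ell\Z$. This surjection has the form $y\mapsto\Tr_{K/\Q}\,y(\theta)$ for some $\theta\in\Theta$. Put
$$
\fc=\{y(\theta)\mid y\in\mathcal{Y}\},\qquad \La'=\{a\in\fc\mid\Tr_{K/\Q}\,a\in\ell\Z\}.
$$
Then $\fc$ is a fractional ideal, both inclusions $\ell\fc\subset\La'\subset\fc$ have index $\ell$, and $\La'$ contains the periods of $\Phi_\theta$ on $\G$. Define $\fa$ by $\fa\ff=\La'$ if $\La'$ is $\cO$-stable, and by $\fa\ff=\ell\fc$ otherwise. Proposition \ref{propLow} gives $\theta\in\fa\cX$. Hence $\fc\subset\fa\ff\subset\La'$, a contradiction.

Composition with $\Tr_{L/K}$ identifies $\Hom_{\cO_L}(\cX,\ff\fD^{-1})$ with $\mathcal{Y}$. So there is a surjection $\G\to\cP$, $\gamma\mapsto p'_\gamma$, such that the period of $\#U\cdot\Phi_\theta$ is $\Tr_{L/K}\,p'_\gamma(\theta)$. Let $p_{\gamma,\sigma}(\theta)$ be the period of $F(\,\cdot\,;\La_\sigma,z_\sigma,\theta^\sigma)$. Replacing $\theta$ by $a\theta$, we get
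$$
\sum_\sigma a^\sigma\big(p_{\gamma,\sigma}(\theta)-p'_\gamma(\theta)^\sigma\big)=0\qquad\text{for all }a\in L.
$$
By linear independence of characters, $p_{\gamma,\sigma}(\theta)=p'_\gamma(\theta)^\sigma$ for every $\sigma$. In particular $p_\gamma=p'_\gamma$.
\end{proof}

\begin{rem}\label{remLevel}
Suppose a congruence subgroup $\G$ fixes the differentials in question, and no proper congruence subgroup of $\G$ contains all its transvections. Then $\G$ is generated by $\G\cap\G_0$ and elements of period zero, so Theorem \ref{thmMain} holds for $\G$. When $n=0$, by (W) this applies to every $\G(N)$ that fixes the differentials.
\end{rem}

\begin{cor}\label{corAlb}
Let $\G$ be neat and as in Theorem \ref{thmMain}. The integrals $F(\,\cdot\,;\La_\sigma,z_\sigma,\theta^\sigma)$ define a surjection with connected kernel from the Albanese variety of $X_\G$ onto $A=\cP\otimes_\cO(\C/\cO)$. This abelian variety has dimension $[L:K]\dim_L\Theta$ and carries an action of $\cO_L$.
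\end{cor}
\begin{proof}
We have $\cP\otimes_\cO\C=\bigoplus_\sigma\Hom_L(\Theta^\sigma,\C)$, and the integrals form a holomorphic map from $\B$ to this space. By the theorem, its group of periods is $\cP$. So it defines a morphism $X_\G\to A$ that is surjective on integral first homology.
\end{proof}

\begin{cor}\label{corGen}
Assume $\ff\neq\cO$, and that for each $\fl\mid\ff$ the only unit congruent to $1$ modulo the prime-to-$\fl$ part of $\ff$ is $1$. This holds, for example, if $\ff$ has two prime divisors not dividing $6$. Then $E$ extends to an elliptic curve $\cE$ over $\cO_L$. If $\fw\omega$ is its module of N\'eron differentials, then
$$
\cP=\Hom_{\cO_L}\big(H^0(\cE^n,\cL),\ \fw\big).
$$
\end{cor}
\begin{proof}
Let $\fl$ be any prime of $K$, and let $P'$ be the prime-to-$\fl$ component of $P$. The pair $(E,P')$ has no non-trivial automorphism, so over $LM$ it is isomorphic to the model in Proposition \ref{propCM}. As $LM/L$ is unramified above $\fl$, the curve $E$ has good reduction there. Now $U=1$ and $\fw^{12}=(\Delta(\La))$.

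If $\fl^a$ exactly divides $\ff$, with $a\geq1$, then the inertia group of $\fl$ in $L/K$ is $(\cO/\fl^a)^\times$. Up to an unramified extension, the completion of $L$ is the $a$-th Lubin--Tate extension of $K_\fl$, whose different is $\fl^{a-1/(\N\fl-1)}$. Hence $\fr$ comes from the ideal $\ff\fD^{-1}$ of $L$, and $\cX=\ff\fD^{-1}\fw^{-1}H^0(\cE^n,\cL)$.
\end{proof}

Finally, let $n=0$, $K=\Q(\sqrt{-p})$ and $\ff=(\sqrt{-p})$, where $p>3$ is a prime congruent to $3$ modulo $4$. The class number $h_K$ is odd, and $L$ is generated by $\zeta_p$ over the Hilbert class field. The differentials of the $h_K(p-1)/2$ integrals $F(\,\cdot\,;\La_\sigma,z_\sigma,1)$ are, up to constants, Hecke's theta series on $X(p)$. We take for $E$ Gross's curve $A(p)$, with a differential of discriminant $-p^3$; its $\ff$-torsion is rational over $L$ \cite{Gross1}.

\begin{cor}\label{corHecke}
The periods of $\sum_{\mu\in z+\La}\mu^{-1}\e(|\mu|^2\tau/\N\La)$ on $\G(p)$ form the ideal $(1-\zeta_p)^{(p+1)/4}\cO_L$. The quotient of the Jacobian of $X(p)$ with connected kernel that is cut out by Hecke's theta series is isomorphic over $\C$ to $(\C/\cO)^{h_K(p-1)/2}$.
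\end{cor}
\begin{proof}
Here $U=1$, $\Theta=L$ and $\theta_*=\theta$. Put $\mathfrak{P}=(1-\zeta_p)\cO_L$. Then
$$
\ff\cO_L=\mathfrak{P}^{(p-1)/2},\quad \fD=\mathfrak{P}^{(p-3)/2},\quad \fr=\mathfrak{P}^{1/2},\quad (\Delta(\La))^{1/12}=\mathfrak{P}^{(p-1)/4}.
$$
So $\cX=\mathfrak{P}^{-(p-3)/4}$ and $\cP=\mathfrak{P}^{(p+1)/4}$. By Remark \ref{remLevel}, these are the periods on $\G(p)$. As in Corollary \ref{corAlb}, the quotient is $\cP\otimes_\cO(\C/\cO)$, and $\cP\cong\cO_L$. The square of the Steinitz class of $\cO_L$ over $\cO$ is the class of the discriminant of $L/K$, which is a power of the principal ideal $\ff$. Since $h_K$ is odd, $\cO_L$ is a free $\cO$-module.
\end{proof}

\begin{rem}
For $p=7$ the quotient in Corollary \ref{corHecke} is the whole Jacobian. We recover the classical fact that the Jacobian of the Klein quartic is isomorphic to $(\C/\cO)^3$.
\end{rem}

\begin{thebibliography}{99}

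\bibitem{NM} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Bost} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem{CDT} F.~Calegari, V.~Dimitrov, and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2109.09040.

\bibitem{CLN} Z.~Chi, S.~Liu, and P.~Nie, \emph{On the Manin constant}, arXiv:2610.25672.

\bibitem{deShalit} E.~de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.

\bibitem{Dieu} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, third ed., Springer, 1971.

\bibitem{GL} J.~Gonz\'alez and J.-C.~Lario, \emph{Modular elliptic directions with complex multiplication (with an application to Gross's elliptic curves)}, Comment. Math. Helv. \textbf{86} (2011); arXiv:0810.4224.

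\bibitem{Gross1} B.~Gross, \emph{Arithmetic on elliptic curves with complex multiplication}, Lecture Notes in Math., vol.~776, Springer, 1980.

\bibitem{Gross2} B.~Gross, \emph{On Hecke's decomposition of the regular differentials on the modular curve of prime level}, Res. Math. Sci. \textbf{5} (2018).

\bibitem{Haz} M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem{Hecke1} E.~Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. \textbf{97} (1927), 210--242.

\bibitem{Hecke2} E.~Hecke, \emph{Bestimmung der Perioden gewisser Integrale durch die Theorie der Klassenk\"orper}, Math. Z. \textbf{28} (1928), 708--727.

\bibitem{Igusa} J.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem{Kazhdan} D.~Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. \textbf{32} (1977), 235--248.

\bibitem{Liu} Y.~Liu, \emph{Fourier--Jacobi cycles and arithmetic relative trace formula}, with an appendix by C.~Li and Y.~Zhu, Camb. J. Math. \textbf{9} (2021); arXiv:2102.11518.

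\bibitem{Mumford} D.~Mumford, \emph{Tata lectures on theta III}, with M.~Nori and P.~Norman, Birkh\"auser, 1991.

\bibitem{MR} V.~K.~Murty and D.~Ramakrishnan, \emph{The Albanese of unitary Shimura varieties}, The zeta functions of Picard modular surfaces, Univ. Montr\'eal, 1992, pp.~445--464.

\bibitem{Oda} T.~Oda, \emph{A note on the Albanese variety of an arithmetic quotient of the complex hyperball}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 481--486.

\bibitem{Prasad} G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982), 197--202.

\bibitem{PR1} G.~Prasad and A.~Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES \textbf{84} (1996), 91--187.

\bibitem{PR2} G.~Prasad and A.~Rapinchuk, \emph{Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre}, arXiv:0809.1622.

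\bibitem{PR3} G.~Prasad and A.~Rapinchuk, \emph{On the congruence kernel for simple algebraic groups}, Proc. Steklov Inst. Math. \textbf{292} (2016), 216--246.

\bibitem{Rag} M.~S.~Raghunathan, \emph{On the congruence subgroup problem II}, Invent. Math. \textbf{85} (1986), 73--117.

\bibitem{Shimura1} G.~Shimura, \emph{On elliptic curves with complex multiplication as factors of the Jacobians of modular function fields}, Nagoya Math. J. \textbf{43} (1971), 199--208.

\bibitem{Shimura2} G.~Shimura, \emph{Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan \textbf{31} (1979), 561--592.

\bibitem{Wohl} K.~Wohlfahrt, \emph{An extension of F.~Klein's level concept}, Illinois J. Math. \textbf{8} (1964), 529--535.

\end{thebibliography}

\end{document}
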